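# Quotientopes, one vertex at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pilaud and Santos proved that the quotient fan of every lattice congruence of the weak order on permutations is the normal fan of a polytope. We give a short proof directly from the definition of a congruence. We place the vertices one at a time, from the bottom of the weak order upwards, and only need to inspect a square and a hexagon. The same argument proves the theorem for every finite Coxeter group, and more generally for every congruence uniform lattice of regions.

## 1. Introduction

Write permutations in $\mathfrak S_n$ as words. An *inversion* is a pair of letters $a<b$ such that $b$ occurs before $a$. The *weak order* is the lattice obtained by ordering permutations by inclusion of inversion sets. A *congruence* is an equivalence relation $\equiv$ compatible with meets and joins.

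Let $V=\{x\in\mathbb R^n:\sum_i x_i=0\}$. The hyperplanes $x_a=x_b$ cut $V$ into the chambers
$$C(\sigma)=\{x\in V: x_{\sigma(1)}\le\dots\le x_{\sigma(n)}\}.$$

**Theorem 1** (Pilaud–Santos [PS, Theorem 2]). *For every congruence $\equiv$ of the weak order on $\mathfrak S_n$, the sets $\bigcup_{\tau\equiv\sigma}C(\tau)$ are the maximal cones of the normal fan of a polytope. The graph of this polytope is the Hasse diagram of $\mathfrak S_n/{\equiv}$.*

### Previous proofs

Reading proved that these sets are the maximal cones of a fan, the *quotient fan* [R1]. He also cut the hyperplanes into pieces called *shards*. He showed that congruences correspond to ideals of a forcing order on shards, and that the shards in the ideal make up the walls of the quotient fan (see [R2]). The following three proofs of Theorem 1 all start from this theory.

1. Pilaud and Santos [PS] define a height function as a weighted sum over the shards in the ideal. They then verify the wall-crossing inequalities.
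2. Padrol, Pilaud and Ritter [PPR] observe that the quotient fan is a common refinement of Cambrian fans. They then invoke the realization of Cambrian fans by Hohlweg and Lange [HL].
3. The same authors [PPR] associate a *shard polytope* to each shard. They compare the walls of its normal fan with the forcing order, and take a Minkowski sum over the ideal.

The last two are the simplest earlier proofs I know. Shard polytopes have also been identified with Harder–Narasimhan polytopes of quiver representations [AB+].

Pilaud and Santos asked whether Theorem 1 extends to other arrangements, in particular to all finite Coxeter groups; see also [PSZ]. Known cases include type $B$ and the dihedral types [PPR], Cambrian congruences in all types [HLT], and graphical arrangements of skeletal digraphs [P].

### What is new

Section 2 is a complete proof of Theorem 1. It uses no shards, forcing order, classification of congruences, or auxiliary polytopes. It does not assume Reading's fan theorem either, but obtains it as a consequence. The new ingredient is the induction in Step 2. Its output is a recursive construction of the vertices rather than a closed formula.

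Section 3, which is not needed for Theorem 1, applies the same argument to all congruence uniform lattices of regions. This answers the question of Pilaud and Santos for all finite Coxeter groups. To my knowledge this extension is new.

Several ideas are borrowed, and we prove what we need of them. Property (C) below is the familiar behaviour of a congruence on a polygon [R2]. Edge labellings like the one in (B) appear in [CLM]. Describing a deformed permutahedron by its edge lengths is standard [PRW], as is the convexity argument in Step 3. The use of widely separated scales comes from [PS].

## 2. Proof of Theorem 1

An *edge* $e=(\sigma,\tau)$ is a cover relation $\sigma\lessdot\tau$, and $\tau$ is its *top*. Thus $\tau$ is obtained from $\sigma$ by replacing two adjacent letters $ab$, with $a<b$, by $ba$. Define the *direction* and the *degree* of $e$ by
$$\beta(e)=\varepsilon_a-\varepsilon_b,\qquad d(e)=b-a,$$
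where $\varepsilon_1,\dots,\varepsilon_n$ is the standard basis. The vector $\beta(e)$ is normal to the common facet of $C(\sigma)$ and $C(\tau)$, and points towards $C(\tau)$. Call $e$ *contracted* if $\sigma\equiv\tau$.

We will draw the Hasse diagram in $V$ so that every edge has its prescribed direction, contracted edges have length zero, and all other edges have positive length. The polytope will be the convex hull of this drawing.

### Step 1. Squares and hexagons

Two distinct edges $e_1,e_2$ with the same top $\tau$ correspond to two descents of $\tau$. If these descents are disjoint, undoing either or both of them gives a square. Otherwise $\tau$ contains consecutive letters $cba$ with $a<b<c$, and permuting these gives a hexagon:
$$abc\lessdot bac\lessdot bca\lessdot cba,\qquad abc\lessdot acb\lessdot cab\lessdot cba.$$
In both cases we obtain a *polygon* made of two chains
$$\rho\lessdot \lambda_1\lessdot\dots\lessdot \lambda_r\lessdot\tau,\qquad \rho\lessdot \mu_1\lessdot\dots\lessdot \mu_r\lessdot\tau,$$
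with $e_1=(\lambda_r,\tau)$ and $e_2=(\mu_r,\tau)$.

The polygon is the whole interval $[\rho,\tau]$, since a permutation in this interval agrees with $\rho$ and $\tau$ on every pair of letters on which they agree. Hence $\lambda_p\wedge\mu_q=\rho$ and $\lambda_p\vee\mu_q=\tau$ for all $p,q$.

Let $e_1'=(\rho,\mu_1)$ and $e_2'=(\rho,\lambda_1)$ be the edges *opposite* to $e_1$ and $e_2$. Call the edges of the polygon other than these four its *side edges*. For $i=1,2$ and every side edge $f$, we have:

- **(A)** $\beta(e_i')=\beta(e_i)$, and $\beta(f)$ is a linear combination of $\beta(e_1)$ and $\beta(e_2)$.
- **(B)** $d(e_i')=d(e_i)$, and $d(f)>d(e_i)$.
- **(C)** $e_i$ is contracted if and only if $e_i'$ is, and in that case all side edges are contracted.

For (A) and (B), note that opposite edges swap the same two letters. A square has no side edges. In a hexagon both side edges swap $a$ and $c$, so $\beta(f)=\beta(e_1)+\beta(e_2)$ and $d(f)=d(e_1)+d(e_2)$.

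For (C), take $i=1$ by symmetry. If $\lambda_r\equiv\tau$, then meeting with $\mu_q$ gives $\rho\equiv\mu_q$ for all $q$. If $\rho\equiv\mu_1$, then joining with $\lambda_p$ gives $\lambda_p\equiv\tau$ for all $p$. So if either $e_1$ or $e_1'$ is contracted, then
$$\rho\equiv\mu_1\equiv\dots\equiv\mu_r\qquad\text{and}\qquad\lambda_1\equiv\dots\equiv\lambda_r\equiv\tau. \tag{1}$$
This proves (C).

Finally, the edges with top $\tau$ have directions $\varepsilon_{\tau(p+1)}-\varepsilon_{\tau(p)}$ for distinct positions $p$. Therefore:

- **(D)** Any three distinct edges with the same top have linearly independent directions.

### Step 2. Placing the vertices

Let $t$ be an indeterminate. Say that a polynomial $\ell\in\mathbb R[t]$ *fits* an edge $e$ if
$$\ell=\begin{cases}0&\text{when $e$ is contracted,}\\ t^{d(e)}+\text{terms of higher degree}&\text{otherwise.}\end{cases}$$
In both cases $t^{d(e)}$ divides $\ell$.

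**Lemma.** *There are points $v_\sigma\in V$, depending polynomially on $t$, such that every edge $e=(\sigma,\tau)$ satisfies*
$$v_\tau-v_\sigma=\ell(e)\,\beta(e)\quad\text{for some polynomial $\ell(e)$ that fits $e$.}\tag{2}$$

*Proof.* Place the identity permutation at $0$, and proceed by increasing number of inversions. Let $\tau$ be the next permutation. Let $e_i=(\sigma_i,\tau)$, for $1\le i\le k$, be the edges with top $\tau$, and put $\beta_i=\beta(e_i)$.

If $k=1$, set $v_\tau=v_{\sigma_1}$ when $e_1$ is contracted, and $v_\tau=v_{\sigma_1}+t^{d(e_1)}\beta_1$ otherwise.

Suppose $k\ge2$. For each pair $\{i,j\}$ of distinct indices, consider the polygon of $e_i$ and $e_j$, with opposite edges $e_i'$ and $e_j'$. Walk in it from $\sigma_i$ down to the bottom and then up to $\sigma_j$. Equation (2) already holds along this walk, so (A) gives
$$v_{\sigma_j}-v_{\sigma_i}=\ell(e_i')\beta_i-\ell(e_j')\beta_j+\sum_{f\text{ side edge}}\pm\,\ell(f)\beta(f).$$
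Expanding each $\beta(f)$ in terms of $\beta_i$ and $\beta_j$, we obtain
$$v_{\sigma_j}-v_{\sigma_i}=\ell_{ij}\beta_i-\ell_{ji}\beta_j, \tag{3}$$
where $\ell_{ij}$ is $\ell(e_i')$ plus a real linear combination of the $\ell(f)$, and symmetrically for $\ell_{ji}$.

The polynomial $\ell_{ij}$ fits $e_i$. Indeed, if $e_i$ is contracted, then so are $e_i'$ and all side edges by (C), and $\ell_{ij}=0$. If $e_i$ is not contracted, then neither is $e_i'$. By (B), the lowest term of $\ell(e_i')$ is then $t^{d(e_i)}$, while every $\ell(f)$ is divisible by $t^{d(e_i)+1}$.

Moreover, $\ell_{ij}$ does not depend on $j$. For distinct $i,j,m$, adding (3) for the pairs $(i,j)$, $(j,m)$ and $(m,i)$ gives
$$0=(\ell_{ij}-\ell_{im})\beta_i+(\ell_{jm}-\ell_{ji})\beta_j+(\ell_{mi}-\ell_{mj})\beta_m,$$
so $\ell_{ij}=\ell_{im}$ by (D). Write $\ell(e_i)$ for this common value.

Now (3) says that the point $v_{\sigma_i}+\ell(e_i)\beta_i$ is the same for all $i$. Take it as $v_\tau$. ∎

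### Step 3. Taking the convex hull

Fix a real $t>0$ so small that $\ell(e)>0$ for each of the finitely many uncontracted edges $e$. Put
$$P=\operatorname{conv}\{v_\sigma:\sigma\in\mathfrak S_n\}.$$

*Congruent permutations give the same point.* Suppose $\sigma\equiv\tau$, and let $\rho=\sigma\wedge\tau$, so that $\rho\equiv\sigma$. Every $\pi\in[\rho,\sigma]$ satisfies $\pi=\pi\vee\rho\equiv\pi\vee\sigma=\sigma$. Thus all edges of $[\rho,\sigma]$ are contracted, and $v_\sigma=v_\rho$. Likewise $v_\tau=v_\rho$.

*The normal fan.* Let $x$ be an interior point of $C(\sigma)$, and let $\tau$ be any permutation. Sort $\tau$ into $\sigma$ by repeatedly swapping two adjacent letters that occur in the opposite order in $\sigma$. Each swap $\pi\to\pi'$ crosses a hyperplane towards the side containing $x$. By (2), we get $\langle x,v_{\pi'}-v_\pi\rangle\ge0$, with equality only if $\pi\equiv\pi'$. Summing over the swaps shows that
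$$\langle x,v_\tau\rangle<\langle x,v_\sigma\rangle\qquad\text{whenever }\tau\not\equiv\sigma.$$
Hence $v_\sigma$ is the unique maximizer of $\langle x,\cdot\rangle$ on $P$, and the vertices of $P$ correspond bijectively to the congruence classes.

It follows that a point on none of the hyperplanes lies in the normal cone of $v_\sigma$ exactly when it lies in some $C(\tau)$ with $\tau\equiv\sigma$. The normal cone of a vertex is closed, convex and full-dimensional, so it is the closure of its points off the hyperplanes. It therefore equals $\bigcup_{\tau\equiv\sigma}C(\tau)$.

*The graph.* Two distinct vertices of $P$ are adjacent exactly when their normal cones meet in codimension one. This happens exactly when an edge of the weak order joins their classes. We check that such pairs of classes are the covers of the quotient, writing $\bar\sigma$ for the class of $\sigma$.

If $\sigma\lessdot\tau$ and $\bar\sigma\le\bar\pi\le\bar\tau$, then $\pi\equiv(\pi\vee\sigma)\wedge\tau\in\{\sigma,\tau\}$. So an uncontracted edge gives a cover. Conversely, if $\bar\sigma\lessdot\bar\tau$, then a saturated chain from $\sigma$ to $\sigma\vee\tau\in\bar\tau$ meets only these two classes, so one of its edges joins them.

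This completes the proof of Theorem 1. ∎

The linear form $-\sum_i i\,x_i$ takes the value $d(e)>0$ on $\beta(e)$. It therefore orients every edge of $P$ upwards in the quotient.

**Example.** Let $n=3$, and let $132\equiv312$ be the only identification, so that the quotient is the Tamari lattice. The construction gives the lengths
$$123\xrightarrow{\ t\ }213\xrightarrow{\ t^2\ }231\xrightarrow{\ t-t^2\ }321,\qquad 123\xrightarrow{\ t\ }132\xrightarrow{\ 0\ }312\xrightarrow{\ t+t^2\ }321.$$
Both paths end at $v_{321}=(t+t^2,-t^2,-t)$. For $0<t<1$, the polytope $P$ is a pentagon.

## 3. Other hyperplane arrangements

Consider a finite arrangement of linear hyperplanes in a Euclidean space $V$, and fix a base chamber $B$. The *poset of regions* $L$ orders the closed chambers by inclusion of the sets of hyperplanes that separate them from $B$. It is graded by the size of these sets, and its edges are the pairs of chambers sharing a facet [E].

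A finite lattice is *congruence uniform* if and only if it arises from the one-element lattice by successively doubling intervals [D]. We use the following published facts.

1. A congruence uniform lattice $L$ is semidistributive. Undoing the doublings gives surjective lattice homomorphisms
$$L=L_N\to L_{N-1}\to\dots\to L_0=\{*\},$$
each with fibres of size at most two [D].
2. If a poset of regions is a semidistributive lattice, then any two lower facets of a chamber meet in a face of codimension two ([M, Theorem 1.3], [R2, Theorem 9-3.8]). A *lower facet* of a chamber is one shared with a chamber that it covers.
3. The weak order of a finite Coxeter group, which is the poset of regions of its reflection arrangement, is a congruence uniform lattice [CLM].

**Theorem 2.** *Suppose that the poset of regions $L$ is a congruence uniform lattice. For every congruence $\equiv$ of $L$, the unions of the chambers in each class are the maximal cones of the normal fan of a polytope. Its graph is the Hasse diagram of $L/{\equiv}$. In particular, this holds for the weak order of every finite Coxeter group.*

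*Proof.* For an edge $e$, let $\beta(e)$ be the unit normal of the hyperplane it crosses, pointing away from $B$. We construct polygons and degrees satisfying (A)–(D).

*Polygons, (A) and (C).* Let $e_1,e_2$ be distinct edges with top $\tau$. By facts 1 and 2, the corresponding facets of $\tau$ meet in a face $F$ of codimension two. Suppose that $m$ hyperplanes contain $F$.

The $2m$ chambers containing $F$ lie on the same side of every other hyperplane. They are therefore ordered like the sectors cut out by $m$ lines through the origin of a plane. That is, they form two chains with a common bottom $\rho$ and a common top, and these chains cross the $m$ hyperplanes in opposite orders. The top is $\tau$, because $\tau$ covers two of these chambers.

Any chamber in $[\rho,\tau]$ lies on the same side as $\tau$ of every hyperplane not containing $F$. So this polygon is the whole interval $[\rho,\tau]$. Opposite edges cross the same hyperplane, and all directions lie in the plane $F^\perp$, which is spanned by $\beta(e_1)$ and $\beta(e_2)$. This gives (A). The proof of (1) and (C) is unchanged, and applies to every congruence of $L$.

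*Degrees and (B).* Let $\equiv_s$ be the congruence "having the same image in $L_s$". Define $d(e)$ to be the least $s$ such that $\equiv_s$ does not contract $e$. Then $d(e)\ge1$, and $\equiv_s$ contracts $e$ exactly when $s<d(e)$. Applying (C) to each $\equiv_s$ gives $d(e_1')=d(e_1)$.

Now put $s=d(e_1)$ and apply (1) to $\equiv_{s-1}$. Each of the chains
$$\rho,\mu_1,\dots,\mu_r\qquad\text{and}\qquad\lambda_1,\dots,\lambda_r,\tau$$
maps to a single element of $L_{s-1}$, hence to at most two elements of $L_s$. So $\equiv_s$ contracts all but at most one edge of each chain. It does not contract $e_1'$ or $e_1$, so it contracts every side edge $f$. Thus $d(f)>d(e_1)$. The argument for $e_2$ is symmetric.

*Property (D).* The normals of any three distinct facets of a chamber are linearly independent. Otherwise their three irredundant inequalities would define a cone with three facets in a space of dimension at most two.

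Step 2 uses only (A)–(D), so it applies unchanged, by induction on rank in $L$. In Step 3, replace sorting by following a segment from a generic interior point of the chamber $\tau$ to $x$. This segment crosses hyperplanes one at a time, always towards the side containing $x$. The rest of Step 3 is unchanged. The last assertion follows from fact 3. ∎

We make no claim about lattices of regions that are not congruence uniform.
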